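\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\bf The Fujita problem for the heat equation\\
with a variable reaction exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, by an explicit integral test, the measurable exponents with
$1<\inf p\le\sup p<\infty$ for which $u_t=\Delta u+u^{p(x)}$ has a positive
global solution in $\R^N$. This settles, in every dimension, the case of
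superlinear exponents crossing the Fujita value $1+2/N$. Sharp thresholds of
three further kinds are obtained for exponents which reach or cross the value $1$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A basic model for diffusion in a medium where the order of the reaction changes
from point to point is the Cauchy problem
\begin{equation}\label{pb}
u_t=\Delta u+u^{p(x)}\quad\text{in }Q:=\R^N\times(0,\infty),\qquad
u(\cdot,0)=u_0\ge0,\quad u_0\not\equiv0 .
\end{equation}
The Fujita problem asks whether some solution is global in time, or whether all
solutions blow up. For constant $p>1$, global solutions exist if and only if
$p>1+2/N$, see \cite{Fu,Ha,KST,We}.

Blow-up for variable exponents was studied by Pinasco \cite{Pi}. The Fujita
problem for \eqref{pb} was taken up by Ferreira, de Pablo, P\'erez-Llanos and
Rossi \cite{FPPR}. For smooth bounded exponents they proved that global solutions
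exist if $\inf p>1+2/N$, and that all solutions blow up if
$1<\inf p\le\sup p\le1+2/N$. In the range
\begin{equation}\label{gap}
\inf p<1+\tfrac2N<\sup p
\end{equation}
they showed by examples that both behaviours occur. Recent work treats variable
reactions on sub-Riemannian manifolds \cite{CFGL} and gives semigroup criteria in
abstract settings \cite{CFL,MP}. For the related reaction $a(x)u^p$ we refer to
\cite{Py,Zh}. When the reaction is convex, solvability for a given datum is
equivalent to a family of inequalities on test functions \cite{BP}. To our
knowledge, however, no condition on $p$ has been found which decides the
alternative in the range \eqref{gap}. We give such a condition here.

Throughout the paper $p:\R^N\to(0,\infty)$ is measurable, and
\[
p^-:=\essinf p>0,\qquad 1<p^+:=\esssup p<\infty,\qquad
p_\infty:=\lim_{R\to\infty}\essinf_{|x|>R}p(x).
\]
(If $p^+\le1$ there is no blow-up.) We write $u^p$ for $u^{p(x)}$ and
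$\jb x:=(1+|x|^2)^{1/2}$, and we set
\[
\Gamma(x,t):=\frac{e^{-|x|^2/4t}}{(4\pi t)^{N/2}},\quad
S(t)f:=\Gamma(\cdot,t)*f,\quad \D[g](t):=\int_0^tS(t-s)g(s)\,ds .
\]
A \emph{global supersolution} with datum $u_0$ is a measurable function
$u:Q\to[0,\infty]$, finite a.e., such that
\begin{equation}\label{super}
u\ge S(t)u_0+\D[u^p]\qquad\text{a.e. in }Q .
\end{equation}
It is a \emph{global solution} if equality holds and $u$ is bounded on every strip
$\R^N\times(0,T)$. Data are always nonnegative and not a.e. zero. We say that $p$
is of \emph{global type} if some datum has a global solution, and of
\emph{blow-up type} if no datum has even a global supersolution.

For a measurable set $E$ define
\[
\K(p;E):=\sup_{x\in\R^N}\int_E\frac{k_N(x,y)}{\jb y^{N(p(y)-1)}}\,dy,\qquad
k_N(x,y):=\begin{cases}
|x-y|^{2-N}&N\ge3,\\[1mm]
\log\big(e+\jb y/|x-y|\big)&N=2,\\[1mm]
\jb y/(p(y)-2)_+&N=1,
\end{cases}
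\]
with $1/0=\infty$, and put $\K(p):=\K(p;\R^N)$. Our main result is the following.

\begin{thm}\label{T1}
Assume that $p^->1$, or that $N=1$. Then $p$ is of global type if
$\K(p)<\infty$, and of blow-up type if $\K(p)=\infty$.
\end{thm}

For $N\ge2$ only the behaviour of $p$ at infinity enters the test. The next
corollary shows that the geometry of the set where $p$ is small matters, and that
a critical exponent may belong to the range of global existence.

\begin{cor}\label{C}
Let $p^->1$ and let $p_2>1+2/N$.
\begin{itemize}
\item[(i)] Let $N\ge2$ and $p(x)=1+\frac2N+\gamma\frac{\log\log|x|}{\log|x|}$ for
large $|x|$. Then $p$ is of global type if and only if $\gamma>1/N$.
\item[(ii)] Let $p=p_1$ on $\{|x_1|<1\}$ and $p=p_2$ elsewhere. Then $p$ is of
global type if and only if $p_1>1+1/N$.
\item[(iii)] Let $N\ge3$ and $0<\theta<1$. Let $p=p_1$ on
$\bigcup_{j\ge1}B(2^je_1,2^{j\theta})$ and $p=p_2$ elsewhere. Then $p$ is of
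global type if and only if $p_1\ge1+2\theta/N$.
\end{itemize}
\end{cor}

If $p^-\le1$, the reaction is no longer a small perturbation for small $u$, and
local obstructions appear. In dimension $N\ge3$ the first one is spectral. Put
\[
\lambda(A):=\inf\Big\{\int_{\R^N}|\nabla\zeta|^2\,dx:\ \zeta\in C_c^\infty(\R^N),\
\int_A\zeta^2\,dx=1\Big\},
\]
so that $\lambda(A)=\infty$ if $|A|=0$.

\begin{thm}\label{T2}
Let $N\ge3$, $p^-=1<p_\infty$ and $Z:=\{p=1\}$. In the case $N=3$,
$\lambda(Z)=1$, assume also that $|\{1<p<2\}|>0$; this is automatic if $p$ is
continuous. Then $p$ is of global type if
\[
\K(p)<\infty\qquad\text{and}\qquad\lambda(Z)>1,
\]
and of blow-up type otherwise.
\end{thm}

In the plane, a single point where $p=1$ can make all solutions blow up.

\begin{thm}\label{T3}
Let $N=2$. If $|\{p\le1\}|>0$, then $p$ is of blow-up type. Assume instead that
$p>1$ a.e. and $p_\infty>2$, and set
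\[
\Theta(s):=\int_{\{p<2\}}e^{-s(p(x)-1)}\,dx,\qquad
\kappa:=\limsup_{s\to\infty}s\,\Theta(s).
\]
Then $p$ is of global type if $\kappa<4\pi$ and of blow-up type if $\kappa>4\pi$.
If moreover $p$ is smooth and equals $1$ exactly at the nondegenerate minima
$x_1,\dots,x_m$, then $p$ is of global type if
\begin{equation}\label{morse}
\sum_{j=1}^m\big(\det D^2p(x_j)\big)^{-1/2}<2,
\end{equation}
and of blow-up type otherwise.
\end{thm}

For a single minimum of the form $1+a|x|^2$, condition \eqref{morse} reads
$a>1/4$. Finally, a sublinear region of any size replaces the Fujita exponent by
the Serrin exponent $N/(N-2)$. For $N\ge3$ let
\[
\K^*(p):=\sup_{x\in\R^N}\int_{\R^N}\frac{|x-y|^{2-N}}{\jb y^{(N-2)(p(y)-1)}}\,dy .
\]

\begin{thm}\label{T4}
Let $p^-<1$. If $N\le2$, then $p$ is of blow-up type. If $N\ge3$ and
$p_\infty>1$, then $p$ is of global type if there is a positive superharmonic
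function $U$ with
\begin{equation}\label{stat}
-\Delta U\ge U^p\qquad\text{in the sense of distributions on }\R^N,
\end{equation}
and of blow-up type otherwise. Such a $U$ exists only if $\K^*(p)<\infty$.

Conversely, let $N\ge3$, $R>0$, and let $p_0$ be an exponent with $p_0^->1$ and
$\K^*(p_0)<\infty$. Then \eqref{stat} is solvable whenever $p=p_0$ outside a
subset of $B_R$ of sufficiently small measure.
\end{thm}

These results do not cover all exponents with $p^-\le1$ when $N\ge2$. We obtain
only necessary conditions when $p_\infty\le1$, in the discontinuous borderline
case excluded from Theorem \ref{T2}, and in the planar cases with $p^-=1$ not
listed in Theorem \ref{T3}.

The proofs use several known ideas. Lemma \ref{point} is a parabolic form of the
pointwise estimates of Brezis and Cabr\'e \cite{BC} and of Grigor'yan and
Verbitsky \cite{GV}, and its proof follows the iteration in \cite{GV}. Identity
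\eqref{bridge} is a standard tool for Schr\"odinger heat kernels, see \cite{BDS}.
The constant $4\pi$ is the one governing weakly coupled bound states in the plane
\cite{Si}. The link between global and stationary solutions goes back, in bounded
domains, to \cite{BCMR,CDE}. The concave truncation used there is replaced here by
a time dependent one which serves all the values of $p$ at once.

Section \ref{S2} collects preliminary facts. Section \ref{S3} contains the a
priori estimates and identifies the role of $\K$. The theorems are proved in
Section \ref{S4}.

\section{Notation and preliminary results}\label{S2}

The letters $c,C$ denote positive constants which may change from line to line,
and $f\approx g$ means $cg\le f\le Cg$. Changing $p$ on a null set, we assume that
$p^-\le p\le p^+$ everywhere and that $\{p<q\}$ is bounded for each $q<p_\infty$.
We set $B^x:=B(x,\jb x/2)$. Since $\jb\cdot$ is $1$-Lipschitz,
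\begin{equation}\label{geo}
\jb y\approx\jb x\quad\text{for }y\in B^x,\qquad
\jb y\le3|x-y|\quad\text{for }y\notin B^x .
\end{equation}

\subsection{Heat potentials}

If $g$ is bounded on strips, then $\D[g]$ is continuous, belongs to
$W^{2,1}_{r,\rm loc}(Q)$ for all $r<\infty$, and $(\partial_t-\Delta)\D[g]=g$. We
use the maximum principle in two standard forms. A subsolution of
$(\partial_t-\Delta)f=g$ which is bounded on strips and vanishes at $t=0$
satisfies $f\le\D[g]$. For any $g\ge0$, a nonnegative supersolution satisfies
$f\ge S(t)f(0)+\D[g]$, by comparison on large balls.

For $L\ge1$ put $w_L(x,t):=\Gamma(x,t+L)$, and let $w:=w_1$. Completing the square
in the product of two Gaussians gives, for $b\ge0$ and $T=t+L$,
\begin{equation}\label{bridge}
\frac{\D[bw_L](x,t)}{w_L(x,t)}
=\int_L^T\!\!\int_{\R^N}\Gamma\Big(y-\frac\sigma Tx,\tau\Big)\,b(y,\sigma-L)\,dy\,d\sigma,
\qquad\frac1\tau=\frac1\sigma+\frac1{T-\sigma}.
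\end{equation}

For $\mu\ge0$ let $G_\mu:=\int_0^\infty e^{-\mu t}S(t)\,dt$, and $G:=G_0$. If
$N\le2$, then $Gf\equiv\infty$ for every nontrivial $f\ge0$. If $N\ge3$, then $G$
is the Newtonian potential, and $Gf=S(t)Gf+\D[f]$ for $f\ge0$.

Let $N\ge3$ and let $A$ be bounded with $|A|>0$. The operator
$f\mapsto\one_AG(\one_Af)$ is compact, self-adjoint and positivity preserving on
$L^2(A)$, and its norm is $1/\lambda(A)$. By Young's inequality, one of its powers
maps $L^2(A)$ boundedly into $L^\infty(A)$. In particular, it has an eigenfunction
for the eigenvalue $1/\lambda(A)$ which lies between two positive constants on $A$.

\subsection{Supersolutions}

\begin{lemma}\label{norm}
Let $\bar u$ be a global supersolution with datum $\bar u_0$.
\begin{itemize}
\item[(i)] If $0\le u_0\le\bar u_0$, there is $0\le u\le\bar u$ satisfying
\eqref{super} with equality.
\item[(ii)] There are $\eps\in(0,1]$ and $u:\R^N\times[0,\infty)\to[0,\infty]$,
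finite a.e., such that $u\ge\eps w$ everywhere and
\[
u(t_0+t)\ge S(t)u(t_0)+\D[u^p(t_0+\cdot)](t)\quad\text{in }\R^N,
\text{ for all }t_0\ge0,\ t>0 .
\]
\end{itemize}
\end{lemma}

A function as in (ii) will be called a \emph{normalized supersolution}.

\begin{proof}
For (i), iterate the monotone map $u\mapsto S(t)u_0+\D[u^p]$ starting from $0$.

For (ii), let $v:=S(t)\bar u_0+\D[\bar u^p]$. Then $v\le\bar u$ a.e., and the
semigroup property shows that $u(t):=v(t+2)$ satisfies the integral inequality.
Since $\Gamma(x-y,2)\ge2^{-N/2}e^{-|y|^2/4}\Gamma(x,1)$, we have
$u(0)\ge\eps\Gamma(\cdot,1)$ for some $\eps\in(0,1]$. Hence $u\ge\eps w$.
\end{proof}

\section{Some a priori estimates}\label{S3}

\subsection{A pointwise bound}

\begin{lemma}\label{point}
Let $h=S(t)h_0+\D[g]$, where $h_0,g\ge0$ are bounded and $h_0\not\equiv0$. Let
$q>1$ and $E\subset\{p\ge q\}$. If some $u\ge0$, finite a.e., satisfies
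$u\ge h+\D[\one_Eu^p]$ a.e., then
\[
\D[\one_Eh^p]\le\frac h{q-1}\qquad\text{in }Q .
\]
\end{lemma}

\begin{proof}
Set $b:=\one_Eh^{p-1}$, which is bounded on strips, and $z:=\D[bh]/h$. Since
$S(t-s)h(s)\le h(t)$, we have $0\le z\le Ct$ on each strip. Let
$\chi\in C^2([0,\infty))$ be convex with $\chi(0)=0$. Then
\[
(\partial_t-\Delta)\big(h\chi(z)\big)
=\chi'(z)\,bh+\big(\chi(z)-z\chi'(z)\big)g-h\chi''(z)|\nabla z|^2\le\chi'(z)\,bh ,
\]
and the maximum principle gives
\begin{equation}\label{chi}
h\chi(z)\le\D[bh\,\chi'(z)] .
\end{equation}
The function $v:=u/h$ satisfies $v\ge1$, so that $\one_Eu^p=bhv^p\ge bhv^q$. Define
$\psi_0:=1$ and $\psi_{j+1}(s):=1+\int_0^s\psi_j^q$. If $v\ge\psi_j(z)$ a.e., then
\eqref{chi} with $\chi=\psi_{j+1}-1$ yields
\[
hv\ge h+\D[bh\,\psi_j(z)^q]\ge h\,\psi_{j+1}(z)\qquad\text{a.e.}
\]
Thus $v\ge\psi_j(z)$ a.e. for every $j$. The functions $\psi_j$ increase to a
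solution of $\psi(s)=1+\int_0^s\psi^q$, which is infinite for $s\ge1/(q-1)$. Hence
$z\le1/(q-1)$ a.e., and everywhere by continuity.
\end{proof}

\begin{cor}\label{local}
Let $q>1$ and let $B$ be a ball of radius $R$ with $|B\cap\{p\ge q\}|\ge m_0>0$. If
$u_0$ has a global supersolution, then $\int_Bu_0\,dx\le C(N,R,q,m_0)$. In
particular, every normalized supersolution satisfies
\begin{equation}\label{L1}
\sup_{t\ge0}\int_{B_R}u(x,t)\,dx<\infty\qquad\text{for every }R>0 .
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma \ref{point} with $E=B\cap\{p\ge q\}$, $g=0$ and
$h_0=\one_B\min\{u_0,j\}$. Let $M:=\int h_0$ and let $x_0$ be the centre of $B$.
Then $h\ge cM$ on $B\times[\frac12,1]$ and $h(x_0,2)\le M$. So either $cM\le1$, or
\[
c'(cM)^q\le\D[\one_Eh^p](x_0,2)\le M/(q-1).
\]
In both cases $M\le C$, and we let $j\to\infty$. Since $p^+>1$, this applies to
every large ball $B_R$ and to each datum $u(t)$, which gives \eqref{L1}.
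\end{proof}

\subsection{Variable powers of the Gaussian}

\begin{prop}\label{kernel}
Let $q>1$ and $E\subset\{p\ge q\}$. Then $z:=\D[\one_Ew^p]/w$ is bounded in $Q$ if
and only if $\K(p;E)<\infty$.
\end{prop}

\begin{proof}
Write $a(y):=N(p(y)-1)/2$ and $V(y):=\jb y^{-2a(y)}$, and set
\[
I:=\int_E\frac{\jb y^{2-Np(y)}}{(Np(y)-2)_+}\,dy,\qquad
J:=\sup_x\int_{E\cap B^x}V(y)k_N(x,y)\,dy .
\]
If $N=1$, then $I=\K(p;E)$. If $N\ge2$, then $Np-2\approx1$ on $E$. Moreover
$k_N(0,y)\ge\jb y^{2-N}$, and by \eqref{geo} we have $k_N(x,y)\le C\jb y^{2-N}$ for
$y\notin B^x$. Therefore
\begin{equation}\label{IJ}
\K(p;E)\approx I+J\qquad(N\ge2).
\end{equation}
For each fixed $c>0$, the substitution $\sigma=\jb y^2s$ shows that, uniformly in $y$,
\begin{equation}\label{time}
\int_1^\infty\sigma^{-Np(y)/2}e^{-c|y|^2/\sigma}\,d\sigma
\approx\frac{\jb y^{2-Np(y)}}{(Np(y)-2)_+}.
\end{equation}
By \eqref{bridge}, with $T=t+1$ and $\xi=\sigma x/T$,
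\begin{equation}\label{z}
z(x,t)=\int_1^T\!\!\int_E\Gamma(y-\xi,\tau)\,\Gamma(y,\sigma)^{p(y)-1}\,dy\,d\sigma .
\end{equation}

\emph{Necessity.} Let $z$ be bounded. Take $x=0$ and let $T\to\infty$, so that
$\tau\to\sigma$. Fatou's lemma gives
$\int_E\int_1^\infty\Gamma(y,\sigma)^{p(y)}\,d\sigma\,dy<\infty$. Hence $I<\infty$
by \eqref{time}, which concludes the case $N=1$.

For $N\ge2$, fix $x$ and take $T=2\jb x^2$. If $y\in B^x$ and $T/2\le\sigma\le T$,
then $\Gamma(y,\sigma)\approx\Gamma(x,T)\approx\jb y^{-N}$. By the definition of $z$,
\[
z(x,T-1)\ge c\int_{E\cap B^x}V(y)\int_0^{\jb x^2}\Gamma(x-y,r)\,dr\,dy .
\]
The inner integral is at least
$c\int_{|x-y|^2}^{\jb x^2}r^{-N/2}\,dr\ge c\,k_N(x,y)$. Thus $J<\infty$.

\emph{Sufficiency.} Let $\K(p;E)<\infty$ and $c_0:=(q-1)/8$. On $E$ we have
\[
\Gamma(y,\sigma)^{p(y)-1}\le\sigma^{-a(y)}e^{-2c_0|y|^2/\sigma}.
\]
If $\sigma\le T/2$, then $\tau\ge\sigma/2$ and $\Gamma(\cdot,\tau)\le C\sigma^{-N/2}$.
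By \eqref{time}, this range contributes at most $CI$ to \eqref{z}.

Let now $\sigma>T/2$ and $r:=T-\sigma$, so that $r\le\sigma$ and $r/2\le\tau\le r$.
Since $|x-\xi|=r|\xi|/\sigma$, we have $|x-y|\le2|y-\xi|+r|y|/\sigma$, and hence
\[
\frac{|x-y|^2}r\le\frac{8|y-\xi|^2}\tau+\frac{2|y|^2}\sigma .
\]
With $c_1:=\min\{1/32,c_0/2\}$ it follows that
\[
\Gamma(y-\xi,\tau)\,e^{-c_0|y|^2/\sigma}\le Cr^{-N/2}e^{-c_1|x-y|^2/r}.
\]
Put $\rho:=(T+|y|^2)^{1/2}/\jb y\ge1$. The remaining factor satisfies
\[
\sigma^{-a}e^{-c_0|y|^2/\sigma}\le C(T+|y|^2)^{-a}=CV\rho^{-2a}.
\]
So the range $\sigma>T/2$ contributes at most
\[
C\int_EV\rho^{-2a}\int_0^Tr^{-N/2}e^{-c_1|x-y|^2/r}\,dr\,dy .
\]
Since $\sqrt T\le\rho\jb y$, the inner integral is bounded by $Ck_N$ if $N\ge3$, by
$C(k_2+\log\rho)$ if $N=2$, and by $2\rho\jb y$ if $N=1$. For $N=2$ we have
$k_2\ge1$, and $\rho^{-2a}\log\rho$ is bounded because $a\ge q-1$. For $N=1$ the
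finiteness of $I$ forces $2a=p-1>1$ a.e. on $E$, so that
$\rho^{1-2a}\jb y\le\jb y\le Ck_1$. In all cases the contribution is at most
$C\K(p;E)$.
\end{proof}

\section{Global existence and blow-up}\label{S4}

\subsection{The superlinear case}

\begin{prop}\label{nec}
If a global supersolution exists, then $\K(p;\{p\ge q\})<\infty$ for every $q>1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{point} to a normalized supersolution, with $h=\eps w$ and
$E=\{p\ge q\}$. We get $\eps^{p^+}\D[\one_Ew^p]\le\eps w/(q-1)$, and Proposition
\ref{kernel} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $p^->1$]
If $\K(p)=\infty$, use Proposition \ref{nec} with $q=p^-$. If $\K(p)<\infty$, then
$\D[w^p]\le Cw$ by Proposition \ref{kernel}. For small $\eps$,
\[
\eps w+\D[(2\eps w)^p]\le\eps w+C(2\eps)^{p^-}w\le2\eps w .
\]
So $2\eps w$ is a bounded global supersolution with datum $\eps\Gamma(\cdot,1)$, and
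Lemma \ref{norm}(i) gives a global solution.
\end{proof}

The case $N=1$, $p^-\le1$ is treated at the end of the paper.

\begin{proof}[Proof of Corollary \ref{C}]
We use \eqref{IJ} with $E=\R^N$. In (i) we have
$V(y)\approx|y|^{-2}(\log|y|)^{-N\gamma}$ for large $|y|$. Thus $I<\infty$ exactly
when $N\gamma>1$, and then $J<\infty$.

In (ii) and (iii) the region where $p=p_2$ gives finite contributions. For $N=1$,
(ii) is immediate from the definition of $k_1$. For $N\ge2$ the slab contributes to
$I$ a quantity comparable to $\int_1^\infty R^{-N(p_1-1)}\,dR$, and to $J$ at most
$C\sup_{R\ge1}R^{1-N(p_1-1)}$. This proves (ii).

In (iii) the balls contribute to $J$ a quantity comparable to
$\sup_j2^{j(2\theta-N(p_1-1))}$, which is finite exactly when $p_1\ge1+2\theta/N$.
In that case they contribute to $I$ at most $C\sum_j2^{-j(N-2)(1-\theta)}<\infty$.
\end{proof}

\subsection{The case of a linear region}

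\begin{prop}\label{lin}
Let $Z=\{p=1\}$. Then $p$ is of blow-up type in each of the following cases:
\begin{itemize}
\item[(i)] $N\le2$ and $|Z|>0$;
\item[(ii)] the assumptions of Theorem \ref{T2} hold and $\lambda(Z)\le1$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $u$ is a normalized supersolution. In case (ii) the set $Z$ is
bounded. In case (i) we replace it by a bounded subset of positive measure. For
$0<\mu\le1$ let
\[
\hat u:=\int_0^\infty e^{-\mu t}u(t)\,dt,\qquad X:=\int_Z\hat u\,dx .
\]
By \eqref{L1}, $0<X\le C/\mu$. Let $E\subset\{p>1\}$ be bounded. Taking the Laplace
transform of the integral inequality, and using Jensen's inequality for the
probability measure $\mu e^{-\mu t}dt$, we get
\begin{equation}\label{lap}
\hat u\ge G_\mu\big[u(0)+\one_Z\hat u+\mu^{-1}\one_E(\mu\hat u)^p\big].
\end{equation}
Integration over $Z$ gives $X\ge X\inf_ZG_\mu\one_Z$. If $N\le2$, the infimum tends
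to infinity as $\mu\to0$. This proves (i).

In case (ii) let $\lambda=\lambda(Z)$. Take $\varphi$ with $\varphi=0$ outside $Z$,
and with $\varphi\approx1$ and $G\varphi=\varphi/\lambda$ on $Z$. Then
\[
0\le G\varphi-G_\mu\varphi\le C\int_0^\infty\min\{1,\mu t\}\min\{1,t^{-N/2}\}\,dt
\le C\mu^\gamma,
\]
where $\gamma=1/2$ if $N=3$, and $\gamma\in(0,1)$ is arbitrary if $N\ge4$. Also
$G_\mu\varphi\ge G_1\varphi\ge c$ on any fixed bounded set. Multiplying \eqref{lap}
by $\varphi$ and integrating, we obtain
\begin{equation}\label{X}
C\mu^\gamma X\ge c+c(\lambda^{-1}-1)X+c\mu^{-1}\int_E(\mu\hat u)^p\,dx .
\end{equation}
If $\lambda<1$, this is false for small $\mu$.

Let $\lambda=1$. By our assumptions we can choose $\gamma$, $r>1$ and
$E\subset\{1<p\le r\}$ such that $|E|>0$ and $r(1-\gamma)<1$. By \eqref{lap},
$\hat u\ge cX$ on $E$. Since $\mu X\le C$, it follows that
$(\mu\hat u)^p\ge c(\mu X)^r$ on $E$. For $Y:=\mu^\gamma X$, inequality \eqref{X}
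now gives both $Y\ge c$ and $Y^{r-1}\le C\mu^{1-r(1-\gamma)}$. This is impossible
as $\mu\to0$.
\end{proof}

\begin{lemma}\label{subcr}
Let $N\ge3$ and let $A$ be bounded, with $|A|>0$ and $\lambda(A)>1$. There is a
function $f$ such that $w\le f\le Cw$ and $f\ge w+\D[\one_Af]$ in $Q$.
\end{lemma}

\begin{proof}
Fix $1<\rho<\lambda(A)$. By the facts recalled in Section \ref{S2}, the series
$\varphi:=\sum_{j\ge0}(\rho\,G\one_A)^j1$ converges uniformly. Thus
$1\le\varphi\le C$ and $\rho\,G(\one_A\varphi)=\varphi-1$.

Let $\omega(t):=(L+t)^{-N/2}$, and fix $\eta\in(0,1)$ with $(1-\eta)^{-N/2}\le\rho$.
We split the integral
\[
\D[\one_A\varphi\omega](t)=\int_0^t\omega(t-r)\,S(r)(\one_A\varphi)\,dr .
\]
For $r\le\eta(L+t)$ we have $\omega(t-r)\le\rho\,\omega(t)$, so this range
contributes at most $(\varphi-1)\omega(t)$. For $r>\eta(L+t)$ we have
$S(r)(\one_A\varphi)\le Cr^{-N/2}\le C\omega(t)$, with $C$ independent of $L$. This
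range contributes at most $CL^{1-N/2}\omega(t)$. Hence, for a fixed large $L$,
\[
\D[\one_A\varphi\omega]\le(\varphi-\tfrac12)\,\omega .
\]
Choose $M$ with $w\le M\omega/2$, and set $f:=w+M\D[\one_A\varphi\omega]$. Then
$f\le M\varphi\omega$, and so $w+\D[\one_Af]\le f$.

Finally, $\varphi\omega\le Cw$ on $A$, so $f\le w+C\D[\one_Aw]$. By \eqref{bridge},
\[
\frac{\D[\one_Aw]}w\le\int_1^T\min\{1,|A|\tau^{-N/2}\}\,d\sigma\le C,
\]
because $\tau\ge\frac12\min\{\sigma,T-\sigma\}$ and $N\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $1<q<p_\infty$ the set $A:=\{p<q\}$ is bounded, so $\K(p;A)<\infty$. If a global
supersolution exists, Propositions \ref{nec} and \ref{lin} therefore give
$\K(p)<\infty$ and $\lambda(Z)>1$.

Conversely, assume these two conditions. By the H\"older and Sobolev inequalities,
$\lambda(A)^{-1}\le\lambda(Z)^{-1}+C|A\setminus Z|^{2/N}$. Hence $\lambda(A)>1$ if
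$q$ is close to $1$. Let $f$ be given by Lemma \ref{subcr} and put $\bar u:=2\eps f$.
For small $\eps$ we have $\bar u\le1$ and, by Proposition \ref{kernel},
\[
\D[\bar u^p]\le\D[\one_A\bar u]+(C\eps)^q\,\D[\one_{\R^N\setminus A}w^p]
\le(\bar u-2\eps w)+\eps w .
\]
So $\bar u$ is a bounded global supersolution with datum $\eps\Gamma(\cdot,1)$, and
Lemma \ref{norm}(i) applies.
\end{proof}

\subsection{The planar case}

In this subsection $N=2$, $p>1$ a.e. and $p_\infty>2$. We fix $q>2$ and $R$ such
that $p\ge q$ outside $B_R$.

\begin{prop}\label{pl1}
If $\kappa<4\pi$, then $p$ is of global type.
\end{prop}

\begin{proof}
Let $\bar u(x,t):=\sigma^\eta\Gamma(x,\sigma)$, where $\sigma=t+L$ and $0<\eta<1$.
Then $\bar u\le\sigma^{\eta-1}$. The function $b:=\bar u^{p-1}$ satisfies $b\le1$ and
\[
\int_{\R^2}b\,dx\le\Theta\big((1-\eta)\log\sigma\big)+|B_R|\,\sigma^{\eta-1}
+4\pi\sigma^{1-(1-\eta)(q-1)} .
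\]
Fix $\eta$ so small that $\kappa<4\pi(1-\eta)$ and $(1-\eta)(q-1)>1$. Then there is
$\vartheta\in(0,1)$ such that $\int b\,dx\le4\pi\vartheta/\log\sigma$ for all large
$\sigma$. By \eqref{bridge}, for large $L$ and $T=t+L$,
\begin{align*}
\frac{\D[\bar u^p]}{\bar u}
&\le\int_L^T\Big(\frac\sigma T\Big)^\eta
\min\Big\{1,\frac\vartheta{\log\sigma}\Big(\frac1\sigma+\frac1{T-\sigma}\Big)\Big\}\,d\sigma\\
&\le\frac1{\eta\log L}
+\int_L^T\min\Big\{1,\frac\vartheta{(T-\sigma)\log\sigma}\Big\}\,d\sigma .
\end{align*}
In the last integral, the range $\sigma\le T/2$ contributes at most $1/\log L$. With
$\delta:=\vartheta/\log(T/2)$, the other range contributes at most
\[
\int_0^{T/2}\min\{1,\delta/r\}\,dr=\vartheta+\delta\big(1+\log(1/\delta)\big).
\]
Since $T\ge L$, for large $L$ we obtain $\D[\bar u^p]\le\vartheta'\bar u$ with
$\vartheta'<1$. Thus $\bar u$ is a bounded global supersolution with datum
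$(1-\vartheta')\Gamma(\cdot,L)$, and Lemma \ref{norm}(i) applies.
\end{proof}

\begin{prop}\label{pl2}
If $\kappa>4\pi$, or if $\Theta(s)\ge4\pi/s-C/s^2$ for large $s$, then $p$ is of
blow-up type.
\end{prop}

\begin{proof}
Suppose that $u$ is a normalized supersolution, and let $m(t):=\essinf_{B_R}u(t)$.
By \eqref{L1}, $m$ is bounded. Call $\alpha\in(0,1]$ \emph{admissible} if
$m(t)\ge e^{-C_0}t^{-\alpha}$ for some $C_0\ge0$ and all $t\ge1$. Since $u\ge\eps w$,
the value $\alpha=1$ is admissible.

If $\alpha$ is admissible, then
$\int_{B_R}u^p(s)\,dx\ge m(s)\,\Theta(\alpha\log s+C_0)$ for $s\ge1$. As $\Theta$ is
nonincreasing, we deduce that for $t\ge2$
\begin{equation}\label{volt}
m(t)\ge\frac{\Theta(\alpha\log t+C_0)}{4\pi}
\int_1^{t-1}\frac{e^{-R^2/(t-s)}}{t-s}\,m(s)\,ds .
\end{equation}
We shall also use the inequality $\int_1^\rho e^{-R^2/r}\,dr/r\ge\log\rho-R^2$.

\emph{Step 1: every admissible $\alpha$ satisfies $\kappa\le4\pi\alpha$.} Otherwise
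there are $\theta\in(0,1)$, $\Lambda>1$ and arbitrarily large $T$ such that
\[
\Theta(\alpha\log T+C_0)\,(\theta\log T-R^2)\ge4\pi\Lambda .
\]
By \eqref{volt}, $m(t)\ge\Lambda\inf_{[t-T^\theta,\,t-1]}m$ for
$1+T^\theta\le t\le T$. Since $m\ge e^{-C_0}/T$ on $[1,T]$, induction gives
$m\ge\Lambda^je^{-C_0}/T$ on $[1+jT^\theta,T]$. Taking
$j=\lfloor(T-1)/T^\theta\rfloor$ and $T$ large contradicts the boundedness of $m$.
With $\alpha=1$, this settles the case $\kappa>4\pi$.

\emph{Step 2.} Assume that $\Theta(s)\ge4\pi/s-C/s^2$, so that $\kappa\ge4\pi$. Let
$C_0$ correspond to $\alpha=1$. There is $C_1$ such that
$\Theta(\log t+C_0)\ge4\pi/(\log t+C_1)$ for large $t$. Fix $\beta\in(0,1)$ with
$e^{-R^2}/(4\beta)\ge C_1+R^2+\log2$. Splitting the integral at $s=t/2$, we find,
for all $t$ larger than some $t_1\ge2$,
\begin{align*}
\int_1^{t-1}\frac{e^{-R^2/(t-s)}}{t-s}\,s^{\beta-1}\,ds
&\ge t^{\beta-1}\Big(\log\frac t2-R^2\Big)
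+\frac{e^{-R^2}}t\,\frac{(t/2)^\beta-1}\beta\\
&\ge t^{\beta-1}(\log t+C_1).
\end{align*}
We take $t_1$ so large that the lower bound for $\Theta$ also holds for $t\ge t_1$.
Choose $c>0$ with $m(t)\ge ct^{\beta-1}$ on $[1,t_1]$. By \eqref{volt} with
$\alpha=1$, this bound extends, with the same $c$, from $[1,t_1+j]$ to $[1,t_1+j+1]$
for every $j\ge0$. So $1-\beta$ is admissible, in contradiction with Step 1.
\end{proof}

\subsection{The case of a sublinear region}

\begin{prop}\label{sub1}
Let $p^-<1$. If a global supersolution exists, then $N\ge3$ and \eqref{stat} has a
positive superharmonic solution.
\end{prop}

\begin{proof}
Let $u$ be a normalized supersolution. Choose $\theta<1$ and $R$ such that
$A:=B_R\cap\{p\le\theta\}$ has positive measure. Let $\psi_0$ solve
$-\Delta\psi_0=\one_A$ in $B_{2R}$ with zero boundary values, and extend it by zero.
Then $-\Delta\psi_0\le\one_A\le\Lambda\one_A\psi_0$ in $\R^N$, where
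$\Lambda:=1/\inf_A\psi_0$. Let $\psi:=\eta\psi_0$, with $\eta>0$ so small that
$\psi\le u(0)$ and
\[
\Lambda s\le s^{p(x)}\qquad\text{for }x\in A,\ 0\le s\le\|\psi\|_\infty .
\]
Then $\Delta\psi+\psi^p$ is a nonnegative measure. Moreover,
\[
\psi\le S(t)\psi+\Lambda\D[\one_A\psi],\qquad
u\ge S(t)\psi+\Lambda\D[\one_A\min\{u,\psi\}] .
\]
Hence the bounded function $(\psi-u)_+$ is at most $\Lambda\D[(\psi-u)_+]$, and
Gronwall's lemma gives $\psi\le u$.

Define $v_0:=\psi$ and
\[
v_{j+1}(t):=S(t)\psi+\D[v_j^p](t)
=\psi+\int_0^tS(r)\big[\Delta\psi+v_j^p(t-r)\big]\,dr .
\]
By induction, $\psi\le v_j\le v_{j+1}\le u$, and each $v_j$ is nondecreasing in $t$.
The limit $v$ is nondecreasing in $t$ and satisfies $v\ge\D[v^p]$. By \eqref{L1},
$v_\infty:=\lim_{t\to\infty}v(t)$ is locally integrable. By monotone convergence,
$v_\infty\ge G[v_\infty^p]$. Since $v_\infty\ge\psi\not\equiv0$, this forces $N\ge3$,
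and $U:=G[v_\infty^p]$ solves \eqref{stat}.
\end{proof}

\begin{prop}\label{sub2}
Let $N\ge3$ and $p^-<1<p_\infty$. If \eqref{stat} has a positive superharmonic
solution, then $\K^*(p)<\infty$ and $p$ is of global type.
\end{prop}

\begin{proof}
By the Riesz decomposition, a solution satisfies $U\ge G[U^p]$. Replacing $U$ by
$G[U^p]$, we may assume that $U=GF$, where $F\ge U^p$ is locally integrable. Then
$U=S(t)U+\D[F]$, so $U$ is a global supersolution with datum $U$. It is bounded
below by a positive constant on each bounded set. Fix $1<q<p_\infty$ and let
$E:=\{p\ge q\}$, whose complement is bounded.

\emph{Step 1: $\K^*(p)<\infty$.} Let $A:=\{p<1\}$, and choose $\eta>0$ with
$F\ge\eta\one_A+\one_EU^p$. The function $h:=\eta G\one_A$ satisfies
\[
h\approx\jb x^{2-N},\qquad h=S(t)h+\D[\eta\one_A],\qquad U\ge h+\D[\one_EU^p].
\]
Applying Lemma \ref{point} and letting $t\to\infty$, we get
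\[
\jb x^{N-2}\int_E|x-y|^{2-N}\jb y^{-(N-2)p(y)}\,dy\le C\qquad\text{for all }x .
\]
Letting $|x|\to\infty$, Fatou's lemma gives $\int_E\jb y^{-(N-2)p(y)}\,dy<\infty$. By
\eqref{geo}, these two estimates bound the integral defining $\K^*(p)$ over
$E\cap B^x$ and over $E\setminus B^x$, respectively. The bounded set
$\R^N\setminus E$ gives a finite contribution.

\emph{Step 2: a concave truncation.} The function $U$ may be unbounded, so we
construct a better supersolution. For $z>0$ put $y:=\log_+z$ and $\ell:=1+y^2$. Let
$\delta(t):=e^{-\Lambda t}$, with $\Lambda>0$ to be chosen. The map
$z\mapsto s=ze^{\delta\ell}$ is an increasing convex bijection of $(0,\infty)$, with
locally Lipschitz derivative $e^{\delta\ell}(1+2\delta y)$. Its inverse
$z=\Phi(t,s)$ is concave in $s$, and
\[
\Phi_s=\frac{e^{-\delta\ell}}{1+2\delta y},\qquad
\Phi_t=\frac{\Lambda\delta\ell z}{1+2\delta y}.
\]
We claim that, for $\Lambda$ large,
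\begin{equation}\label{Phi}
\Phi_t+\Phi_s\,s^{p(x)}\ge\Phi^{p(x)}\qquad\text{at }s=U(x),
\text{ for a.e. }x\text{ and all }t\ge0 .
\end{equation}
This inequality is equivalent to
$\Lambda\delta\ell\ge z^{p-1}\big(1+2\delta y-e^{(p-1)\delta\ell}\big)$. Since
$e^r\ge1+r$, it follows from
\begin{equation}\label{Lam}
\Lambda\ell\ge z^{p-1}\big(2y-(p-1)\ell\big).
\end{equation}
If $p(x)\ge1$, the right-hand side of \eqref{Lam} is positive only when $(p-1)y<2$,
and it is then at most $e^2\ell$. If $p(x)<1$, then $U(x)\ge c_0>0$, because $A$ is
bounded. Hence $z\ge z_0:=\min\{1,c_0/e\}$, and the right-hand side is at most
$2\ell/z_0$. So \eqref{Phi} holds with $\Lambda=\max\{e^2,2/z_0\}$.

Let $U_j,F_j$ be standard mollifications of $U,F$, so that $-\Delta U_j=F_j$. By
concavity,
\[
(\partial_t-\Delta)\Phi(t,U_j)\ge g_j:=\Phi_t(t,U_j)+\Phi_s(t,U_j)F_j\ge0
\qquad\text{a.e.}
\]
Hence $\Phi(t,U_j)\ge S(t)\Phi(0,U_j)+\D[g_j]$. By Fatou's lemma and \eqref{Phi},
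$\bar u:=\Phi(t,U)$ is a global supersolution with datum $\Phi(0,U)$.

\emph{Step 3: boundedness.} We apply Corollary \ref{local} to $U$ on the unit balls
contained in $E$. Together with the local integrability of $U$, this gives
$\sup_x\int_{B(x,1)}U<\infty$. If $t\le T$ and $\bar u\ge1$, then
$U\ge\exp\big(\delta(T)\log^2\bar u\big)$. Hence $\bar u^{Np}\le C_T(1+U)$ for
$t\le T$. Since
\[
\|S(r)f\|_\infty\le C(1+r^{-1/2})\sup_x\|f\|_{L^N(B(x,1))},
\]
the function $\D[\bar u^p]$ is bounded on strips. Lemma \ref{norm}(i), with
$u_0=\min\{1,\Phi(0,U)\}$, gives a solution $u\le1+\D[\bar u^p]$ of the integral
equation. This is a global solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Propositions \ref{sub1} and \ref{sub2}, only the last assertion remains. Let
$h(x):=\jb x^{2-N}$. From $\jb x\le\jb y+|x-y|$ we get
\[
|x-y|^{2-N}h(y)\le Ch(x)\big(|x-y|^{2-N}+|y|^{2-N}\big),
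\]
and therefore $G[h^{p_0}]\le C\K^*(p_0)\,h$. Since $p_0^->1$, we can fix
$\eps\in(0,1)$ with $G[(\eps h)^{p_0}]\le\eps h/2$. If $p=p_0$ outside
$A\subset B_R$, then
\[
G[(\eps h)^p]\le\frac{\eps h}2+G\one_A\le\frac{\eps h}2+C_R|A|^{2/N}h\le\eps h,
\]
provided $|A|$ is small. So $U:=G[(\eps h)^p]$ solves \eqref{stat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first assertion follows from Propositions \ref{lin}(i) and \ref{sub1}, and the
second from Propositions \ref{pl1} and \ref{pl2}. In the smooth nondegenerate case,
Laplace's method gives
\[
\Theta(s)=\frac{2\pi}s\sum_{j=1}^m\big(\det D^2p(x_j)\big)^{-1/2}+O(s^{-2}).
\]
Hence Proposition \ref{pl1} applies if \eqref{morse} holds, and Proposition
\ref{pl2} applies otherwise.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T1}]
Let $N=1$ and $p^-\le1$, so that $\K(p)=\infty$. Suppose that a global supersolution
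exists. By Propositions \ref{lin}(i) and \ref{sub1}, $p>1$ a.e. By Proposition
\ref{nec}, $p>2$ a.e. on $\{p\ge q\}$ for every $q>1$. Thus $p^-\ge2$, a
contradiction.
\end{proof}

\end{document}
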